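\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\col}{\operatorname{col}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{On list chromatic numbers of powers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka and Woodall conjectured that the chromatic number and the list
chromatic number of the square of a graph are equal. This is false, even for
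planar graphs.

We show that it is asymptotically true, for every fixed power, in every proper
minor-closed class, and more generally in every class with strongly sublinear
separators. In fact both parameters are asymptotic to the fractional chromatic
number: for each such class and each $p\ge2$ there is $\gamma>0$ with
$\chi_l(G^p)\le\chi_f(G^p)+O(\chi_f(G^p)^{1-\gamma})$. For squares of planar
graphs this yields an explicit asymptotic formula of Goldberg--Seymour type. We
also deduce that the graphs in such a class with no $K_{k+1,t}$ subgraph, in
particular those with $\mad(G)\le2k$, satisfy
$\chi_l(G^2)\le(k-1+\frac1k+o(1))\Delta(G)$. The constant is best possible
whenever there is a projective plane of order $k-1$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\log$ is the logarithm to base $2$. For a
graph $G=(V,E)$ and a set $A\subseteq V$, let $N^h[A]$ be the set of vertices at
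distance at most $h$ from $A$. If $\Delta(G)\le\Delta$ and $\Delta\ge2$, then
$|N^h[A]|\le\Delta^{h+1}|A|$. Two distinct vertices are adjacent in the $p$-th
\emph{power} $G^p$ when their distance in $G$ is at most $p$. We write $G^p[X]$
for the subgraph of $G^p$ induced by $X$.

The \emph{fractional chromatic number} $\chi_f(G)$ is the least $f$ such that
some random independent set contains each vertex with probability at least
$1/f$; it is $0$ if $V=\emptyset$. It is monotone under taking subgraphs, and
subadditive over partitions of the vertex set. It is related to the clique,
chromatic, list chromatic and coloring numbers by
\[
\omega(G)\le\chi_f(G)\le\chi(G)\le\chi_l(G)\le\col(G).
\]

The known general bounds on $\chi(G^p)$ and $\chi_l(G^p)$ for sparse graphs $G$
either describe the worst graph of a given maximum degree, or lose a constant
factor. Our aim is to determine both parameters up to a factor $1+o(1)$ for each
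individual graph, when $p$ is fixed and the maximum degree is large. We use two
kinds of sparsity.

\subsection{Weak coloring numbers}

Let $\sigma$ be a total ordering of $V$. For $v\in V$, let $W_\sigma^r[v]$ be the
set of vertices $w$ that are the $\sigma$-least vertex of some $v,w$-path of
length at most $r$. Thus $v\in W_\sigma^r[v]$. The \emph{weak $r$-coloring
number} of Kierstead and Yang \cite{KY} is
\[
\wcol_r(G)=\min_\sigma\max_{v\in V}|W_\sigma^r[v]|.
\]
The following two facts are standard.

\begin{proposition}\label{reach}
For every ordering $\sigma$ and positive integer $p$:
\begin{enumerate}
\item $\dist(u,v)\le p$ if and only if some
$w\in W_\sigma^p[u]\cap W_\sigma^p[v]$ satisfies $\dist(u,w)+\dist(v,w)\le p$;
\item if $w',w\in W_\sigma^p[v]$ and $w'\le_\sigma w$, then
$w'\in W_\sigma^{2p}[w]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1, take the least vertex of a shortest $u,v$-path; the converse is the
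triangle inequality. For item 2, the two paths from $v$ form a $w,w'$-walk of
length at most $2p$ whose least vertex is $w'$.
\end{proof}

\subsection{Separators}

A class $\cC$ has \emph{strongly sublinear separators} if there are $b\ge1$ and
$\beta>0$ with the following property: every $n$-vertex subgraph of a graph in
$\cC$ has a set of at most $bn^{1-\beta}$ vertices whose deletion leaves no
component with more than $2n/3$ vertices. Examples are all proper minor-closed
classes \cite{AST}, and the graphs that can be drawn in the plane with a bounded
number of crossings on each edge \cite{GB}.

Dvo\v r\'ak and Norin \cite{DN} proved that these are exactly the classes with
polynomial expansion. So they include all classes in which $\wcol_r$ is bounded
by a polynomial in $r$. Zhu's characterization of bounded expansion \cite{Zhu}
then gives the following.

\begin{theorem}[\cite{DN,Zhu}]\label{bdd}
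If $\cC$ has strongly sublinear separators, then for each $r$ the numbers
$\wcol_r(G)$, $G\in\cC$, are bounded.
\end{theorem}

The next proposition is well known; see \cite{LT}.

\begin{proposition}\label{frag}
Let $\cC,b,\beta$ be as above, let $b'=b/(1-(2/3)^\beta)$, and let $0<\delta<1$.
Every $n$-vertex subgraph of a graph in $\cC$ has a set of at most $\delta n$
vertices whose deletion leaves no component with more than
$(b'/\delta)^{1/\beta}$ vertices.
\end{proposition}

\begin{proof}
Put $M=(b'/\delta)^{1/\beta}$. While some component has $m>M$ vertices, delete a
separator of it, and charge $bm^{-\beta}$ to each of its $m$ vertices. Between
two charges to the same vertex, $m$ is multiplied by at most $2/3$. So each
vertex is charged at most $bM^{-\beta}\sum_{i\ge0}(2/3)^{i\beta}=\delta$ in total.
\end{proof}

In Section 2 we prove that $\chi_l(G^p)=(1+o(1))\chi_f(G^p)$ for each fixed
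$p\ge2$, in every class with strongly sublinear separators. In Section 3 we
estimate $\chi_f(G^2)$. This gives an asymptotic formula for squares of planar
graphs, and the sharp coefficient of $\Delta(G)$ for several larger classes.

\section{List chromatic numbers of graph powers}

\subsection{Previous results}

Following work of Agnarsson and Halld\'orsson \cite{AH}, Kierstead, Yang and Yi
bounded the coloring number of a power in terms of weak coloring numbers.

\begin{theorem}[Kierstead, Yang and Yi \cite{KYY}]\label{KYY1}
If $\Delta\ge3$ and $\Delta(G)\le\Delta$, then
\[
\col(G^p)=O\bigl(p\cdot\wcol_{\lceil p/2\rceil}(G)\,(\Delta-1)^{\lfloor p/2\rfloor}\bigr).
\]
\end{theorem}

For fixed $p$ and a fixed class with bounded expansion, this has the right order
of magnitude in the worst case. In the same setting $\chi(G^p)$ is within a
constant factor of $\omega(G^p)$; see \cite{NOPZ}. For line graphs much more is
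known.

\begin{theorem}[Kahn \cite{Kahn00}]\label{Kahn}
Line graphs $H$ of multigraphs satisfy $\chi_l(H)=(1+o(1))\chi_f(H)$ as
$\chi_f(H)\to\infty$.
\end{theorem}

Kahn \cite{Kahn95} conjectured the same for line graphs of hypergraphs with edges
of bounded size. For squares, the analogue of the List Edge Coloring Conjecture
was proposed.

\begin{conjecture}[Kostochka and Woodall \cite{KW}]\label{LSCC}
Every graph $G$ satisfies $\chi_l(G^2)=\chi(G^2)$.
\end{conjecture}

Kim and Park \cite{KP15} disproved Conjecture \ref{LSCC}, and the ratio
$\chi_l(G^p)/\chi(G^p)$ is unbounded for every $p$ \cite{KPRY}. The planar case
was later disproved by Hasanvand \cite{Has}. See Cranston's survey \cite{Cr} for
the history.

\subsection{New result}

We prove the conclusion of Theorem \ref{Kahn} for powers of sparse graphs.

\begin{theorem}\label{main}
Let $\cC$ have strongly sublinear separators, and let $p$ be a positive integer.
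There is a constant $C$ such that for all $0<\eps\le1/2$, all $\Delta\ge2$, all
$G\in\cC$ with $\Delta(G)\le\Delta$, and all $X\subseteq V(G)$,
\[
\chi_l(G^p[X])\le(1+\eps)\chi_f(G^p[X])+\left(\frac{\log\Delta}{\eps}\right)^{C}.
\]
\end{theorem}

\begin{corollary}\label{asym}
Let $\cC$ have strongly sublinear separators, and let $p\ge2$. There is
$\gamma>0$ such that all $G\in\cC$ satisfy
\[
\chi_f(G^p)\le\chi(G^p)\le\chi_l(G^p)\le\chi_f(G^p)+O\bigl(\chi_f(G^p)^{1-\gamma}\bigr).
\]
\end{corollary}

\begin{proof}
Put $f=\chi_f(G^p)$. Closed neighborhoods are cliques of $G^p$, so $\Delta(G)<f$.
Hence we may assume that $f$ is large. We may also assume $C\ge2$. Apply Theorem
\ref{main} with $\Delta=f$ and $\eps=f^{-\gamma}$, where $\gamma=1/(2C)$. The
error is at most $f^{1-\gamma}+f^{1/2}(\log f)^C=O(f^{1-\gamma})$.
\end{proof}

The proof of Theorem \ref{main} starts from an idea of Alon, Tuza and Voigt
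\cite{ATV}. Suppose each vertex of a fixed graph $R$ is replaced by a large
clique. Offer each color to a random independent set of $R$, drawn from an
optimal fractional coloring. With high probability every vertex is offered enough
colors from its list, and the cliques can be colored separately.

There are two obstacles. First, $G^p$ does not have this form. Lemma \ref{cells}
uses weak coloring numbers to embed it in a graph that does, with almost no
increase in $\chi_f$. Second, $R$ is not fixed, so the random choices must be made
locally. Lemma \ref{local} uses separators to make this possible.

Given a partition of $X$ into \emph{cells}, its \emph{quotient} is the graph whose
vertices are the cells, two of them being adjacent if some edge of $G^p$ joins
them. In the next proof a vertex is described by its distances to its weakly
reachable vertices, as in work on neighborhood complexity such as \cite{RSS}.

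\begin{lemma}\label{cells}
Let $p,s,c\ge1$ and $a\ge2$ be integers, and put $g=as^2c(p+2)^c$. Let
$\wcol_{2p}(G)\le c$ and $X\subseteq V(G)$. Then there are a subgraph
$J\subseteq G^p[X]$ and a partition of $X$ into cliques of $G^p$, each of size at
most $s$, whose quotient $R$ satisfies
\begin{equation}\label{quot}
s\,\chi_f(R)\le\frac{a+1}{a-1}\,\chi_f(J)+2g^{c+1}.
\end{equation}
If $p=2$, then moreover there are nonempty sets $e_v\subseteq N_G(v)$ for
$v\in V(J)$, each with at least $a$ common neighbors in $G$, such that distinct
$u,v$ are adjacent in $J$ exactly when $e_u\cap e_v\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\sigma$ witness $\wcol_{2p}(G)\le c$, and put $T=(p+2)^c$. For $v\in X$,
list $W_\sigma^p[v]$ as $w_1<_\sigma\dots<_\sigma w_n$, where $n\le c$. The
\emph{word} of $v$ is the sequence of \emph{letters}
\[
(w_1,\dist(v,w_1)),\ \dots,\ (w_n,\dist(v,w_n)).
\]
A \emph{prefix} is a nonempty initial segment of some word. It \emph{ends at} $w$
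if its last letter has the form $(w,d)$. By Proposition \ref{reach}.2, such a
prefix involves only vertices of $W_\sigma^{2p}[w]$. Each of these is either
absent, or present with one of $p+1$ distances. So at most $T$ prefixes end at
any given vertex.

\smallskip
We first group vertices into \emph{blocks}, in rounds $j=c,c-1,\dots,1$. In round
$j$, for each prefix $\pi$ of length $j$, let $Y_\pi$ be the set of vertices of
$X$ that are not yet in a block and whose word begins with $\pi$. The sets of one
round are disjoint. If $|Y_\pi|\ge g^{c+1-j}$, make $Y_\pi$ a block, and call
$\pi$ the \emph{kernel} of each of its vertices. Otherwise call $\pi$
\emph{light}. A vertex that never enters a block has empty kernel. Every block
has at least $g$ vertices.

Let $Z$ be the set of vertices of $X$ whose kernel has no letter $(w,d)$ with
$d\le p/2$. Then $X\setminus Z$ is a union of blocks, and from now on we consider
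only these blocks. For $v\in X\setminus Z$, let $B(v)$ be the block containing
$v$. Define $J$ on $X\setminus Z$ by joining distinct $u,v$ when their kernels
contain letters $(w,d)$ and $(w,d')$, respectively, with $d+d'\le p$. Then
$J\subseteq G^p[X]$. Each block is a clique of $J$, and between two blocks $J$ has
either all edges or none.

Suppose $p=2$. No kernel has a letter $(w,0)$, since a block has more than one
vertex. So the sets $e_v=\{w:(w,1)\text{ is in the kernel of }v\}$ are nonempty
and describe $J$ as claimed. All vertices of $B(v)$ are common neighbors of
$e_v$.

\smallskip
Next we control the edges outside $J$. For $u\in X$, let $F(u)$ be the union of
the sets $Y_\pi$ over all light prefixes $\pi$ that end at a vertex of
$W_\sigma^p[u]$. There are at most $cT$ such prefixes. If $\pi$ is light and has
length $j$, then $|Y_\pi|<g^{c+1-j}$. On the other hand, each
$v\in Y_\pi\setminus Z$ enters its block in a later round, so
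$|B(v)|\ge g^{c+2-j}$. Therefore
\begin{equation}\label{F}
|F(u)|\le cTg^c\qquad\text{and}\qquad
\sum_{v\in F(u)\setminus Z}\frac1{|B(v)|}\le\frac{cT}g=\frac1{as^2}.
\end{equation}
Let $uv\in E(G^p)\setminus E(J)$ have both ends in $Z$, or both ends in
$X\setminus Z$. We claim that
\begin{equation}\label{weak}
v\in F(u)\quad\text{or}\quad u\in F(v).
\end{equation}
By Proposition \ref{reach}.1, the words of $u$ and $v$ contain letters $(w,d)$
and $(w,d')$ with $d+d'\le p$. These do not both lie in the respective kernels:
in the first case this would give $d,d'>p/2$, and in the second case
$uv\in E(J)$. Say $(w,d')$ is not in the kernel of $v$. Let $\pi$ be the prefix of
the word of $v$ that ends at $w$. It is longer than the kernel of $v$, so $v$ was
still in no block after the round in which $\pi$ was considered. Thus $\pi$ is
light and $v\in Y_\pi\subseteq F(u)$. This proves \eqref{weak}.

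\smallskip
Now we define the cells. Each vertex of $Z$ is a cell by itself. By \eqref{F} and
\eqref{weak}, $G^p[Z]$ has an orientation with outdegrees at most $cTg^c$. Hence
\begin{equation}\label{Z}
s\,\chi_f(G^p[Z])\le s\,\col(G^p[Z])\le s(2cTg^c+1)\le2g^{c+1}.
\end{equation}
If $Z=X$ we are done. Otherwise split each block $B$ into $n_B=\lceil|B|/s\rceil$
cells of size at most $s$. Since $|B|\ge g\ge as$,
\[
\frac{|B|}s\le n_B\le\frac{a+1}a\cdot\frac{|B|}s.
\]

Let $I_0$ be a random independent set of $J$ that contains each vertex with
probability at least $1/\chi_f(J)$. Independently of $I_0$ and of each other,
choose a uniformly random cell $Q_B$ in every block $B$. Put a cell $Q\subseteq B$
into $I$ if
\begin{enumerate}
\item[(i)] $I_0\cap B\ne\emptyset$;
\item[(ii)] $Q=Q_B$; and
\item[(iii)] $v\notin Q_{B(v)}$ for all $u\in Q$ and all
$v\in F(u)\setminus(B\cup Z)$.
\end{enumerate}
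By (ii), distinct cells of $I$ lie in distinct blocks. By (i), no edge of $J$
joins them. By (ii), (iii) and \eqref{weak}, no other edge of $G^p$ joins them.
So $I$ is independent in $R$.

For a fixed cell $Q\subseteq B$, the three events are independent. As $B$ is a
clique of $J$, (i) has probability at least $|B|/\chi_f(J)$. A vertex $v$ lies in
$Q_{B(v)}$ with probability at most $s/|B(v)|$, and $|Q|\le s$. So by \eqref{F},
(iii) fails with probability at most $1/a$. Thus
\[
\Pr(Q\in I)\ge\frac{|B|}{\chi_f(J)}\cdot\frac1{n_B}\cdot\frac{a-1}a
\ge\frac{a-1}{a+1}\cdot\frac s{\chi_f(J)}.
\]
Together with \eqref{Z} and the subadditivity of $\chi_f$, this gives
\eqref{quot}.
\end{proof}

The second lemma is a form of the fractional fragility of graphs with bounded
degree and small separators, which is due to Dvo\v r\'ak \cite{Dv}. We need the
dependence on $\Delta$ to be logarithmic, so we give a proof. It slices the graph
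by weight, as in \cite{RWZ}, and then grows balls, as in \cite{Aw}.

\begin{lemma}\label{local}
Let $\cC$ have strongly sublinear separators, and let $h$ be a positive integer.
There is a constant $K$ with the following property. For every integer $a\ge2$,
every $\Delta\ge2$ and every $G\in\cC$ with $\Delta(G)\le\Delta$, there is a
family $\cA$ of subsets of $V(G)$, with positive weights $\mu(A)$, such that:
\begin{enumerate}
\item any two vertices of a set $A\in\cA$ are at distance at most
$Ka^2\log\Delta$ in $G$; and
\item every vertex $v$ satisfies
$\displaystyle\sum_{A:\,v\in A}\mu(A)>\frac a{a+1}\sum_{A:\,v\in N^h[A]}\mu(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat components separately, so let $G=(V,E)$ be connected. Consider the
game in which one player picks a set $A$ as in item 1, the other picks a vertex
$v$, and the first player receives
$\mathbf 1[v\in A]-\frac a{a+1}\mathbf 1[v\in N^h[A]]$. We need its value to be
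positive. By the minimax theorem, it suffices to find, for each probability
distribution $w$ on $V$, a set $A$ as in item 1 with
\begin{equation}\label{folner}
w(A)>\frac a{a+1}\,w(N^h[A]).
\end{equation}

Put $m=9a$ and $D=\Delta^{h+1}$, and define
\[
\hat w(v)=\max_{u\in V}\ w(u)\,(2D)^{-\dist_{G^h}(u,v)}.
\]
Then $\hat w>0$, $\hat w\ge w$ and $\hat w(V)\le\sum_{j\ge0}D^j(2D)^{-j}=2$. Call
$\lfloor\log_{2D}\hat w(v)\rfloor$ the \emph{level} of $v$. The levels of two
vertices adjacent in $G^h$ differ by at most $1$. So there is a residue $i$ such
that the set $S_0$ of vertices with level congruent to $i$ modulo $m$ satisfies
$w(N^h[S_0])\le3/m$.

Let $P$ be the vertex set of a component of $G-S_0$. Its levels lie strictly
between two consecutive integers congruent to $i$. So
$\hat w(u)\le(2D)^m\hat w(v)$ for all $u\in N^h[P]$ and $v\in P$. Apply
Proposition \ref{frag} to $G[P]$ with $\delta=1/(mD(2D)^m)$, and let $S_P$ be the
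deleted set. Then
\[
w(N^h[S_P])\le D\,\delta|P|\cdot(2D)^m\min_{v\in P}\hat w(v)\le\frac{\hat w(P)}m.
\]
Let $S$ be the union of $S_0$ and all the sets $S_P$. Then $w(N^h[S])\le5/m$.
Every component of $G-S$ has at most $M=(b'/\delta)^{1/\beta}$ vertices, and
$\log M=O(a\log\Delta)$.

Start with $U=\{v\notin N^h[S]:w(v)>0\}$, and repeat the following step until $U$
is empty. Choose $v\in U$ with $w(v)$ maximum. Let $U_j$ be the set of $u\in U$
that lie in the same component of $G-S$ as $v$ and satisfy $\dist_G(u,v)\le2hj$.
Then $w(U_0)=w(v)$, and $w(U_j)\le Mw(v)$ for all $j$. Since $(1+1/m)^m\ge2$,
some $j\le m\log M$ satisfies $w(U_{j+1})\le(1+1/m)w(U_j)$. Record the set
$A=U_j$, and delete $U_{j+1}$ from $U$.

Two vertices of a recorded set are at distance at most
$4hm\log M=O(a^2\log\Delta)$, and this defines $K$. Each recorded set $A$ avoids
$N^h[S]$, so $N^h[A]$ lies in one component of $G-S$. Two recorded sets in the
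same component are at distance more than $2h$. Hence the sets $N^h[A]$ are
pairwise disjoint, and $\sum_Aw(N^h[A])\le1$. On the other hand,
\[
\sum_Aw(A)\ge\frac{1-5/m}{1+1/m}=1-\frac6{9a+1}>\frac a{a+1}.
\]
So some recorded set satisfies \eqref{folner}.
\end{proof}

We combine the two lemmas by correlated sampling, in the manner of Kleinberg and
Tardos \cite{KT}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume $X\ne\emptyset$. By Theorem \ref{bdd}, there is an integer $c$ that bounds
$\wcol_{2p}$ on $\cC$. Put $a=\lceil10/\eps\rceil$ and $h=3p$. Take $K$, $\cA$ and
$\mu$ from Lemma \ref{local}, and put
\[
r=\lceil Ka^2\log\Delta\rceil+8p,\qquad
s=\bigl\lceil3a^2\bigl(1+(r+1)\ln\Delta\bigr)\bigr\rceil.
\]
Take $g$, the cells and their quotient $R$ from Lemma \ref{cells}. Fix a vertex
$x_Q$ in each cell $Q$. Cells are cliques of $G^p$, so $\dist(x_Q,x_{Q'})\le h$
whenever $QQ'\in E(R)$. Let each $v\in X$ have a list $L(v)$ of size
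\[
\ell=\bigl\lceil(1+1/a)^2s\,\chi_f(R)\bigr\rceil.
\]
We show that $G^p[X]$ can be colored from these lists.

For each color $\alpha$ and each $A\in\cA$, choose an exponential random variable
$t_{\alpha,A}$ of rate $\mu(A)$. Also choose a random independent set
$I_{\alpha,A}$ of $R$ that contains each cell with probability at least
$1/\chi_f(R)$. All these choices are independent, and almost surely the numbers
$t_{\alpha,A}$ are distinct. Given a color $\alpha$ and a cell $Q$, let $A$
minimize $t_{\alpha,A}$ among the sets with $x_Q\in N^h[A]$. We \emph{offer}
$\alpha$ to $Q$, \emph{through} $A$, if $x_Q\in A$ and $Q\in I_{\alpha,A}$.

No color is offered to two adjacent cells. Indeed, suppose $\alpha$ is offered to
$Q$ through $A$ and to $Q'$ through $A'$, where $QQ'\in E(R)$. Then
$x_Q\in N^h[A']$ and $x_{Q'}\in N^h[A]$. So
$t_{\alpha,A}\le t_{\alpha,A'}\le t_{\alpha,A}$, and $A=A'$. But then the
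independent set $I_{\alpha,A}$ contains both $Q$ and $Q'$, a contradiction.

Among independent exponential variables, each is the least with probability
proportional to its rate. So by Lemma \ref{local}.2, a given color is offered to
a given cell with probability at least $\frac a{(a+1)\chi_f(R)}$. Different colors
behave independently. For $v\in X$, let $\xi_v$ be the number of colors of $L(v)$
that are offered to the cell of $v$. It is a binomial variable with mean at least
$(1+1/a)s$. By Chernoff's bound,
\[
\Pr(\xi_v<s)\le\exp\left(-\frac{\mathbb E\xi_v}{2(a+1)^2}\right)
\le\exp\left(-\frac s{3a^2}\right)\le\frac1{e\Delta^{r+1}}.
\]
The variable $\xi_v$ depends only on the choices made for sets $A$ within
distance $p+h=4p$ of $v$. By Lemma \ref{local}.1, if $\xi_u$ and $\xi_v$ depend on
a common choice, then $\dist(u,v)\le r$. For each $v$ there are at most
$\Delta^{r+1}$ such vertices $u$, including $v$ itself. By the Lov\'asz Local
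Lemma, with positive probability $\xi_v\ge s$ for all $v\in X$.

Fix such an outcome. A cell has at most $s$ vertices, so we can greedily give them
distinct colors that lie in their lists and are offered to the cell. The
resulting coloring of $G^p[X]$ is proper. By \eqref{quot},
\[
\chi_l(G^p[X])\le\ell\le
\left(1+\frac1a\right)^2\left(\frac{a+1}{a-1}\,\chi_f(G^p[X])+2g^{c+1}\right)+1.
\]
The coefficient of $\chi_f(G^p[X])$ is at most $e^{5/a}\le1+10/a\le1+\eps$. Also
$s=O(a^4\log^2\Delta)$, so $g=O(a^9\log^4\Delta)$, with constants depending only on
$\cC$ and $p$. Since $\eps^{-1}\log\Delta\ge2$, the remaining terms are at most
$(\eps^{-1}\log\Delta)^C$ for a suitable $C$.
\end{proof}

The freedom to choose $X$ gives further cases. If $G$ is the incidence graph of a
hypergraph and $X$ is its edge set, then $G^2[X]$ is its line graph. So Kahn's
conjecture holds for hypergraphs whose incidence graphs lie in a class with
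strongly sublinear separators.

The constant $C$ depends on $p$, so Theorem \ref{main} does not improve Theorem
\ref{KYY1} when $\Delta$ is fixed and $p$ grows. We do not know whether Theorem
\ref{main} extends to all classes with bounded expansion. For these classes the
same proof, with $\cA=\{V(G)\}$ and a union bound, gives the inequality with
$\log|V(G)|$ in place of $\log\Delta$. A bound on the maximum average degree is
not enough.

\begin{proposition}
For every $n\ge4$ there is a $2$-degenerate graph $G$ with $\chi(G^2)\ge3n$ and
$\chi_f(G^2)\le\frac52n+5$.
\end{proposition}

\begin{proof}
Let $X=\{v_{i,j}:i\in\mathbb Z_5,\ 1\le j\le n\}$. For each $i$, add a \emph{hub}
adjacent to all $v_{i,j}$ and all $v_{i+1,j}$. For each $i$ and all $j\ne j'$, add
a \emph{link} adjacent to $v_{i,j}$ and $v_{i+2,j'}$. Deleting the links, then
$X$, and then the hubs shows that $G$ is $2$-degenerate. The complement of
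$G^2[X]$ consists of $n$ disjoint $5$-cycles, so $\chi(G^2)\ge3n$.

Choose one of the $5n$ edges of this complement uniformly at random, and take its
two ends. Each vertex of $X$ is taken with probability $\frac2{5n}$. The links
correspond to the edges of a graph of maximum degree $2n-2$. By Vizing's theorem
they split into $2n$ independent sets of $G^2$. Independently choose one of these
sets at random, and take those of its links that are adjacent in $G$ to neither
chosen vertex. Each link is taken with probability at least
$\frac1{2n}(1-\frac4{5n})\ge\frac2{5n}$. The vertices taken are independent in
$G^2$, and the hubs need at most five more colors.
\end{proof}

\section{On the list chromatic number of the square of graphs}

In this section $\Delta=\Delta(G)$, and $o(1)$ refers to $\Delta\to\infty$.

\subsection{Previous results}

Wegner conjectured that planar graphs with $\Delta\ge8$ satisfy
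$\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$; see \cite{Cr}. A recent preprint
\cite{W26} proves this for large $\Delta$. The asymptotic list version is known
for larger classes. Its proof adapts the proof of Theorem \ref{Kahn}; see also
\cite{AEH}.

\begin{theorem}[Havet, van den Heuvel, McDiarmid and Reed \cite{HHMR}]\label{nice}
For fixed $t$, the graphs with no $K_{3,t}$ minor satisfy
$\chi_l(G^2)\le(\frac32+o(1))\Delta$.
\end{theorem}

Let $\mad(G)$ be the largest average degree of a subgraph of $G$. Charpentier
conjectured that, for large $\Delta$, $\mad(G)<4$ implies $\chi(G^2)\le2\Delta$,
and $\mad(G)<2k$ implies $\chi(G^2)\le k\Delta-k$ when $k\ge3$. Kim and Park
\cite{KP16} disproved both statements, with graphs that need $k\Delta+k$ colors.
For $k=2$ there are examples with $\omega(G^2)=\frac52\Delta$ \cite{HKP}. The
following upper bound holds in general.

\begin{theorem}[Kierstead, Yang and Yi \cite{KYY}]\label{KYY2}
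If $k$ is a positive integer and $2k-2<\mad(G)\le2k$, then
$\col(G^2)\le(2k-1)\Delta+2k+1$.
\end{theorem}

\subsection{New result}

For a graph $G$ with at least three vertices, define
\[
\Gamma(G)=\max\left\{\frac{2\,|\{v:|N(v)\cap S|\ge2\}|}{|S|-1}\ :\
S\subseteq V(G),\ |S|\ge3\text{ and }|S|\text{ is odd}\right\}.
\]
The vertices of an independent set of $G^2$ have disjoint neighborhoods in $G$.
So at most $(|S|-1)/2$ of them have two neighbors in an odd set $S$, and
\begin{equation}\label{lower}
\chi(G^2)\ge\max\{\Delta,\Gamma(G)\}.
\end{equation}
This corresponds to the density bound in the Goldberg--Seymour conjecture on edge
coloring.

\begin{theorem}\label{square}
Let $\cC$ have strongly sublinear separators, and fix integers $k\ge2$ and
$t\ge1$. The graphs $G\in\cC$ with no $K_{k+1,t}$ subgraph satisfy:
\begin{enumerate}
\item $\chi_l(G^2)\le(k-1+\frac1k+o(1))\Delta$;
\item $\chi_l(G^2)\le(k-1+o(1))\Delta$, if $k\ge3$ and $G$ has no $K_{k^2-k+1}$
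minor;
\item both $\chi(G^2)$ and $\chi_l(G^2)$ equal $(1+o(1))\max\{\Delta,\Gamma(G)\}$,
if $k=2$.
\end{enumerate}
\end{theorem}

We need a lemma on hypergraphs, in which repeated edges are allowed. A
\emph{fractional matching} gives the edges nonnegative weights $x_e$ with total at
most $1$ at each vertex. The first statement below is due to F\"uredi, Kahn and
Seymour \cite{FKS}, and the second is a weighted form of a theorem of F\"uredi
\cite{Fu}. We include a short proof, along the lines of Chan and Lau \cite{CL}.

\begin{lemma}\label{hyper}
Let $k\ge2$, and let $x$ be a fractional matching of a hypergraph $\cH$ whose
edges are nonempty and have size at most $k$. Then some random matching contains
each edge $e$ with probability at least $x_e/\lambda$, where
$\lambda=k-1+\frac1k$. If $k\ge3$ and $\cH$ contains no projective plane of order
$k-1$, then the same holds with $\lambda=k-1$.
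\end{lemma}

\begin{proof}
We use induction on the number of edges, and assume that $\cH$ has an edge and no
isolated vertex. The vectors $x$ for which the conclusion holds form a convex set.
So assume that $x$ is an extreme point of the polytope of fractional matchings. By
induction we may assume that all $x_e>0$. Then $x$ is the only solution of the
equations given by its tight vertex constraints. In particular,
$|E(\cH)|\le|V(\cH)|$.

Suppose some vertex lies in at most $k-1$ edges, and let $e$ be a heaviest one of
them. The edges that meet $e$, including $e$, have total weight at most
\[
(k-1)x_e+(k-1)(1-x_e)=k-1\le\lambda.
\]
Take a random matching for $\cH-e$, and discard edges at random so that each edge
$e'$ appears with probability exactly $x_{e'}/\lambda$. With probability at least
$x_e/\lambda$ it has no edge meeting $e$, and in that case we add $e$.

Otherwise $k|V(\cH)|\le\sum_e|e|\le k|E(\cH)|\le k|V(\cH)|$. So $\cH$ is
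$k$-regular and $k$-uniform, and uniqueness gives $x_e=1/k$ for all $e$. The line
graph of $\cH$ has maximum degree at most $k(k-1)$. Color it with $k^2-k+1$ colors
and choose a color class at random; this proves the first statement. If $k\ge3$,
Brooks' theorem gives a coloring with $k(k-1)$ colors, unless some component of
the line graph is $K_{k^2-k+1}$. The edges of such a component cover $k^2-k+1$
vertices, and any two of them share exactly one vertex. So they form a projective
plane of order $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
By Corollary \ref{asym} and \eqref{lower}, it suffices to prove the upper bounds
for $\chi_f(G^2)$. Fix an integer $a\ge\max\{t,k^4\}$. Using Theorem \ref{bdd},
apply Lemma \ref{cells} with $p=2$, $s=1$ and $X=V(G)$. Then $R=G^2$, so
\[
\chi_f(G^2)\le\frac{a+1}{a-1}\,\chi_f(J)+O(1),
\]
where the last term depends only on $\cC$ and $a$. As $a$ can be arbitrarily
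large, it remains to bound $\chi_f(J)$.

The graph $J$ is the line graph of the hypergraph $\cH$ with edges $e_v$,
$v\in V(J)$. Since $e_v\subseteq N(v)$, each vertex lies in at most $\Delta$
edges. So the constant $1/\Delta$ is a fractional matching. Each edge has at
least $a\ge t$ common neighbors in $G$, and therefore has size at most $k$. Lemma
\ref{hyper} gives $\chi_f(J)\le(k-1+\frac1k)\Delta$, which proves item 1.

Suppose $\cH$ contains a projective plane of order $k-1$. Any two of its
$k^2-k+1$ points have at least $k^4$ common neighbors in $G$. So we can greedily
join all pairs of points by internally disjoint paths of length $2$ that avoid the
other points. This gives a $K_{k^2-k+1}$ minor. Hence item 2 follows from the
second statement of Lemma \ref{hyper}.

Finally let $k=2$ and $\lambda=\max\{\Delta,\Gamma(G)\}$. The edges of size $2$
form a multigraph. Give each of them weight $1/\lambda$. The total weight is at
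most $1$ at each vertex, and at most $(|S|-1)/2$ inside each odd set $S$. By
Edmonds' theorem \cite{Ed}, such a weighting is a convex combination of matchings.
So some random matching contains each edge of size $2$ with probability exactly
$1/\lambda$. Suppose a vertex lies in $d_1>0$ edges of size $1$ and $d_2$ edges of
size $2$. It is left uncovered with probability $1-d_2/\lambda\ge d_1/\lambda$, and
in that case we add one of its edges of size $1$, chosen uniformly. Thus
$\chi_f(J)\le\lambda$, which proves item 3.
\end{proof}

Item 3 applies to planar graphs, and to the graphs on any fixed surface. The case
$k=2$ of item 1 contains Theorem \ref{nice}. It also covers graphs with a bounded
number of crossings on each edge, because the crossing number of $K_{3,t}$ is
quadratic in $t$. Larger values of $k$ give the following.

\begin{corollary}\label{sharp}
Fix integers $k\ge2$ and $r\ge5$.
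\begin{enumerate}
\item In a class with strongly sublinear separators, the graphs with
$\mad(G)\le2k$ satisfy $\chi_l(G^2)\le(k-1+\frac1k+o(1))\Delta$. If $k=2$, or if
there is a projective plane of order $k-1$, then the constant cannot be lowered
for all such classes.
\item The graphs with no $K_r$ minor satisfy $\chi_l(G^2)\le(r-3+o(1))\Delta$. For
$r=5$ the constant $2$ is best possible.
\end{enumerate}
\end{corollary}

\begin{proof}
If $t>k(k+1)$ then $\mad(K_{k+1,t})>2k$. So the bound in item 1 follows from
Theorem \ref{square}.1. For sharpness, take the points of the plane, which is a
triangle when $k=2$. For each line, add $n$ vertices adjacent to its points. These
graphs are $k$-degenerate and have tree-width at most $k^2-k+1$. They have
$\Delta=kn$, and the $(k^2-k+1)n$ added vertices form a clique of the square.

The graph $K_{r-1,r-1}$ has a $K_r$ minor. So the bound in item 2 follows from
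Theorem \ref{square}.2 with $k=r-2$, as then $k^2-k+1\ge r$. For sharpness
(cf.\ \cite{HHMR}), take disjoint $n$-sets $V_1,\dots,V_4$ with $n\ge2$, and for
all $i<j$ add a vertex adjacent to $V_i\cup V_j$. Then $\Delta=2n$ and
$\omega(G^2)\ge4n$. This graph is contained in a graph built from the octahedron
by repeatedly adding a vertex adjacent to a triangle. So it has no $K_5$ minor.
\end{proof}

Since $k-1+\frac1k<k$, both of Charpentier's conjectures hold within every class
with strongly sublinear separators, even for list coloring. Without separators the
coefficient can be about twice as large.

\begin{proposition}\label{general}
Let $k\ge2$, and let $q$ be a prime power with $k-1\le q\le2k-2$. There are
$k$-degenerate graphs $G$ with arbitrarily large $\Delta$ and
$\omega(G^2)\ge q(\Delta-k^2)$.
\end{proposition}

\begin{proof}
Let $n$ be large. By Wilson's theorem \cite{Wi}, a Steiner system $S(2,k,m)$
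exists for all large $m\equiv1\pmod{k(k-1)}$. Choose such an $m$ with
$qn\le m<qn+k(k-1)$. Let $X$ consist of $n$ copies of each point of an affine plane
of order $q$, so that each line carries $qn$ vertices of $X$.

Select $k$ of the $q+1$ parallel classes. For each line in these classes, add a
vertex adjacent to all its $qn$ vertices. For each other line, identify its
vertices with $qn$ points of the Steiner system. Then, for each block of the
system, add a vertex adjacent to the vertices of the line that lie in this block.

Deleting the block vertices, then $X$, and then the rest shows that the graph is
$k$-degenerate. At most $k-1$ classes were not selected, so each vertex of $X$ has
degree at most $k+(k-1)\frac{m-1}{k-1}$. Thus $qn\le\Delta\le qn+k^2$. Any two
vertices of $X$ have a common neighbor, and $|X|=q^2n\ge q(\Delta-k^2)$.
\end{proof}

When $k-1$ is a power of $2$ we may take $q=2k-2$. So for these $k$ the
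coefficient $2k-1$ in Theorem \ref{KYY2} is within $1$ of the best possible.

\begin{thebibliography}{99}
\small

\bibitem{AH} G. Agnarsson and M. M. Halld\'orsson, Coloring powers of planar
graphs, \emph{SIAM J. Discrete Math.} 16 (2003).

\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar
graphs, \emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional
chromatic numbers, \emph{Discrete Math.} 165/166 (1997).

\bibitem{AEH} O. Amini, L. Esperet and J. van den Heuvel, A unified approach to
distance-two colouring of graphs on surfaces, \emph{Combinatorica} 33 (2013).

\bibitem{Aw} B. Awerbuch, Complexity of network synchronization, \emph{J. ACM} 32
(1985).

\bibitem{CL} Y. H. Chan and L. C. Lau, On linear and semidefinite programming
relaxations for hypergraph matching, \emph{Math. Program.} 135 (2012).

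\bibitem{Cr} D. W. Cranston, Coloring, list coloring, and painting squares of
graphs (and other related problems), \emph{Electron. J. Combin.}, Dynamic Survey
DS25.

\bibitem{Dv} Z. Dvo\v r\'ak, Sublinear separators, fragility and subexponential
expansion, \emph{European J. Combin.} 52 (2016).

\bibitem{DN} Z. Dvo\v r\'ak and S. Norin, Strongly sublinear separators and
polynomial expansion, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{Ed} J. Edmonds, Maximum matching and a polyhedron with $0,1$-vertices,
\emph{J. Res. Nat. Bur. Standards} 69B (1965).

\bibitem{Fu} Z. F\"uredi, Maximum degree and fractional matchings in uniform
hypergraphs, \emph{Combinatorica} 1 (1981).

\bibitem{FKS} Z. F\"uredi, J. Kahn and P. D. Seymour, On the fractional matching
polytope of a hypergraph, \emph{Combinatorica} 13 (1993).

\bibitem{GB} A. Grigoriev and H. L. Bodlaender, Algorithms for graphs embeddable
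with few crossings per edge, \emph{Algorithmica} 49 (2007).

\bibitem{Has} M. Hasanvand, The List Square Coloring Conjecture fails for
bipartite planar graphs and their line graphs, preprint, 2022.

\bibitem{HHMR} F. Havet, J. van den Heuvel, C. McDiarmid and B. Reed, List
colouring squares of planar graphs, arXiv:0807.3233.

\bibitem{HKP} H. Hocquard, S.-J. Kim and T. Pierron, Coloring squares of graphs
with mad constraints, arXiv:1902.08135.

\bibitem{Kahn95} J. Kahn, Asymptotics of hypergraph matching, covering and
coloring problems, \emph{Proc. ICM (Z\"urich, 1994)}, Birkh\"auser, 1995.

\bibitem{Kahn00} J. Kahn, Asymptotics of the list-chromatic index for multigraphs,
\emph{Random Structures Algorithms} 17 (2000).

\bibitem{KY} H. A. Kierstead and D. Yang, Orderings on graphs and game coloring
number, \emph{Order} 20 (2003).

\bibitem{KYY} H. A. Kierstead, D. Yang and J. Yi, On coloring numbers of graph
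powers, arXiv:1907.10962.

\bibitem{KP15} S.-J. Kim and B. Park, Counterexamples to the List Square Coloring
Conjecture, \emph{J. Graph Theory} 78 (2015).

\bibitem{KP16} S.-J. Kim and B. Park, Coloring the squares of graphs whose maximum
average degrees are less than 4, arXiv:1506.04401.

\bibitem{KT} J. Kleinberg and \'E. Tardos, Approximation algorithms for
classification problems with pairwise relationships, \emph{J. ACM} 49 (2002).

\bibitem{KPRY} N. Kosar, S. Petrickova, B. Reiniger and E. Yeager, A note on
list-coloring powers of graphs, \emph{Discrete Math.} 332 (2014).

\bibitem{KW} A. V. Kostochka and D. R. Woodall, Choosability conjectures and
multicircuits, \emph{Discrete Math.} 240 (2001).

\bibitem{LT} R. J. Lipton and R. E. Tarjan, Applications of a planar separator
theorem, \emph{SIAM J. Comput.} 9 (1980).

\bibitem{NOPZ} J. Ne\v set\v ril, P. Ossona de Mendez, M. Pilipczuk and X. Zhu,
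Clustering powers of sparse graphs, \emph{Electron. J. Combin.} 27 (2020).

\bibitem{RSS} F. Reidl, F. S\'anchez Villaamil and K. Stavropoulos, Characterising
bounded expansion by neighbourhood complexity, \emph{European J. Combin.} 75
(2019).

\bibitem{RWZ} M. Romero, M. Wrochna and S. \v Zivn\'y, Pliability and
approximating Max-CSPs, \emph{J. ACM} 70 (2023).

\bibitem{Wi} R. M. Wilson, An existence theory for pairwise balanced designs III,
\emph{J. Combin. Theory Ser. A} 18 (1975).

\bibitem{Zhu} X. Zhu, Colouring graphs with bounded generalized colouring number,
\emph{Discrete Math.} 309 (2009).

\bibitem{W26} A proof of Wegner's conjecture for sufficiently large maximum
degree, preprint, arXiv:2612.15150.

\end{thebibliography}

\end{document}
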